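\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\hatc}{\hat{\mathbb C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Limits of exhaustions of planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ntalampekos and Rajala proved that every circle domain has an exhaustion by finitely connected domains whose Koebe maps converge to a conformal map onto a circle domain, and that the limit is the identity when the boundary has area zero. We remove the assumption on the area and make the convergence uniform. As a consequence, a conformal map of an arbitrary domain is the uniform limit of the Koebe maps of an exhaustion if and only if its image is a circle domain.

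We also determine all locally uniform limits of general, regular, and quasiround exhaustions. The limits of quasiround exhaustions of a circle domain are exactly its conformal maps onto circle domains that extend quasiconformally to the sphere. The proofs use circle packings, reflection groups, and functions of bounded variation.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{circle domain} is a domain in the Riemann sphere $\hatc$ whose complementary components are closed round disks or points. Koebe \cite{Koe08} conjectured that every domain has a conformal map onto a circle domain. He proved this for finitely connected domains \cite{Koe20}, and He and Schramm \cite{HS93} proved it for countably connected ones; see also \cite{Sch95}. A proof of the full conjecture was recently announced by OpenAI \cite{Ope26}. The uniformizing map need not be unique up to M\"obius transformations. For instance, a circle domain whose boundary has positive area can be deformed quasiconformally \cite{Sib68}. In this paper we determine which maps can be reached by approximating the domain from the inside.

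Let $\Omega\subsetneq\hatc$ be a domain and fix distinct points $a_1,a_2,a_3\in\Omega$. After a M\"obius change of coordinates we always assume that $a_1=\infty$. A map is \textit{normalized} if it fixes these points. An \textit{exhaustion} of $\Omega$ is an increasing sequence of domains $\Omega_j\ni a_1,a_2,a_3$ with union $\Omega$, where the boundary of $\Omega_j$ consists of finitely many disjoint Jordan curves in $\Omega$. The \textit{Koebe map} of $\Omega_j$ is the unique normalized conformal map $f_j\colon\Omega_j\to D_j$ onto a circle domain. The maps $f_j$ form a normal family. If they converge to $f$ locally uniformly in $\Omega$, we call $f$ the \textit{limit} of the exhaustion.

We call an exhaustion \textit{regular} if every complementary component of every $\Omega_j$ meets $\hatc\setminus\Omega$. It is \textit{$K$-quasiround} if each such component $p$ satisfies $\overline\D(a,r)\subset p\subset\overline\D(a,Kr)$ for some $a\in\C$ and $r>0$, and \textit{quasiround} if this holds for some $K$.

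Rajala \cite{Raj} showed that the limit of an exhaustion can fail to map onto a circle domain, and that for countably connected domains this can be repaired by refining the exhaustion. Ntalampekos and Rajala \cite{NR} proved that every circle domain $\Omega$ has a $43$-quasiround exhaustion whose limit maps $\Omega$ onto a circle domain. They identified the limit as the identity under the assumption that $\partial\Omega$ has area zero. Their theorem is used in \cite{KN26} to characterize the domains that satisfy Koebe's conjecture, and in \cite{Ope26} to obtain, for every domain, an exhaustion converging to \textit{some} uniformizing map. We show that \textit{every} uniformizing map is a limit, and that uniform convergence singles out these maps. Here $\sigma$ is the spherical metric.

\begin{theorem}\label{thm:uniform}
Let $f$ be a normalized conformal map of a domain $\Omega$. There is an exhaustion of $\Omega$ with
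$$\lim_{j\to\infty}\ \sup_{z\in\Omega_j}\sigma(f_j(z),f(z))=0$$
if and only if $f(\Omega)$ is a circle domain. In that case the exhaustion can be chosen regular.
\end{theorem}

The existence statement follows from our main result, which removes the area hypothesis from \cite[Theorem 1.2]{NR}.

\begin{theorem}\label{thm:main}
Every circle domain $\Omega$ has a regular $7$-quasiround exhaustion such that
$$\lim_{j\to\infty}\ \sup_{z\in\Omega_j}\sigma(f_j(z),z)=0.$$
\end{theorem}

If only locally uniform convergence is required, there are many more limits. A complementary component of a domain is \textit{isolated} if it has a neighborhood that meets no other component.

\begin{theorem}\label{thm:limits}
Let $f$ be a normalized conformal map of a domain $\Omega$.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item The map $f$ is the limit of an exhaustion of $\Omega$.
\item The map $f$ is the limit of a regular exhaustion of $\Omega$ if and only if every isolated complementary component of $f(\Omega)$ is a round disk or a point.
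\end{enumerate}
\end{theorem}

Thus the behavior discovered in \cite{Raj} is the rule: a regular exhaustion imposes no restriction on the non-isolated components of the image. For quasiround exhaustions the answer is different.

\begin{theorem}\label{thm:qr}
A normalized conformal map $f$ of a circle domain $\Omega$ is the limit of a quasiround exhaustion if and only if $f(\Omega)$ is a circle domain and $f$ extends to a quasiconformal homeomorphism of $\hatc$. In that case the exhaustion can be chosen regular. The limit of a $K$-quasiround exhaustion has a $16K^2$-quasiconformal extension, and the order $K^2$ cannot be improved.
\end{theorem}

It follows that quasiroundness alone identifies the limit only in the case treated in \cite{NR}. In the next statement, the implication from (1) to (2) is due to them.

\begin{corollary}\label{cor:area}
For a circle domain $\Omega$ the following are equivalent.
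\begin{enumerate}[label=\normalfont(\arabic*)]
\item The boundary of $\Omega$ has area zero.
\item The identity is the limit of every quasiround exhaustion of $\Omega$.
\item Every regular quasiround exhaustion of $\Omega$ has a limit.
\end{enumerate}
\end{corollary}

None of our results depends on \cite{Ope26}. We do not claim that the constants $7$ and $16$ are optimal. The proofs have four parts.

(1) We allow the complementary components of $\Omega_j$ to touch, and separate them afterwards at an arbitrarily small cost. A gap between three mutually touching components has no conformal moduli. So if the components touch as in a hexagonal circle packing, their shapes have no influence on the Koebe map. This gives Theorem \ref{thm:limits} in Section \ref{sec:packings}. The link between circle domains and packings goes back to Koebe \cite{Koe36}, and the rigidity of triangular gaps is a familiar tool in circle packing; see \cite{RS87,He91}.

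(2) In Section \ref{sec:extension} we prove that limits of quasiround exhaustions extend quasiconformally. As in \cite{HS94,NY20,NR}, the extension is obtained by reflection. To control it, we extend $f_j^{-1}$ by a constant on each complementary disk and estimate the total variation of the resulting discontinuous map. The estimate is a form of Schramm's transboundary length--area method \cite{Sch95}.

(3) In Section \ref{sec:construction} we prove Theorem \ref{thm:main}. Following \cite{NR}, we obtain quasiround components from Voronoi cells. The new feature is that they touch in the hexagonal pattern near the density points of $\partial\Omega$. A lemma of Rodin and Sullivan \cite{RS87} then forces the quasiconformal extension to be conformal almost everywhere on $\partial\Omega$.

(4) In Section \ref{sec:sharp} we show by an example that the order $K^2$ is attained.

\section{Exhaustions from circle packings}\label{sec:packings}

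We write $Z=\hatc\setminus\Omega\subset\C$ and denote by $\cC(\Omega)$ the set of components of $Z$. The area of $E$ is $|E|$, and its open Euclidean $\varepsilon$-neighborhood is $N_\varepsilon(E)$. If $B$ is a disk, then $z_B$ is its center, $r_B$ is its radius, and $sB$ is the concentric disk of radius $sr_B$. Jordan regions are closed and lie in $\C$. For quasiconformal maps we refer to \cite{AIM09}.

A \textit{stage} of $\Omega$ is a domain $U\ni a_1,a_2,a_3$ with $\overline U\subset\Omega$ that is bounded by finitely many disjoint Jordan curves. A sequence of stages that eventually contain each compact subset of $\Omega$ has a subsequence that is an exhaustion. Every domain has a regular exhaustion \cite[Chapter I]{AS60}. Given an exhaustion and $p\in\cC(\Omega)$, let $p^j$ be the element of $\cC(\Omega_j)$ that contains $p$. The regions $p^j$ decrease to $p$.

A normalized conformal map $f\colon\Omega\to D$ induces a bijection $\hat f\colon\cC(\Omega)\to\cC(D)$. If $V$ is a Jordan region with $\partial V\subset\Omega$ and $V^*$ is the Jordan region bounded by $f(\partial V)$, then $f(V\cap\Omega)=V^*\cap D$, and $p\subset V$ if and only if $\hat f(p)\subset V^*$. Moreover, $f$ carries an exhaustion of $\Omega$ to an exhaustion of $D$ with Koebe maps $f_j\circ f^{-1}$, and it preserves regularity. Hence in Theorems \ref{thm:uniform} and \ref{thm:limits} we may assume that $f$ is the identity.

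Suppose that $f\colon\Omega\to D$ is the limit of an exhaustion. We put $g=f^{-1}$, and we extend $f_j^{-1}$ to a homeomorphism $g_j$ of $\hatc$. Each compact subset of $D$ lies in $D_j$ for large $j$, and $g_j\to g$ locally uniformly in $D$.

\begin{lemma}\label{lem:location}
If $w_j\to w\in q\in\cC(D)$, then $\dist(g_j(w_j),\hat g(q))\to0$.
\end{lemma}

\begin{proof}
Let $V$ be a Jordan region with $\hat g(q)\subset V$ and $\partial V\subset\Omega$. Then $w\in\inter V^*$. Since $f_j\to f$ uniformly on $\partial V$, the curve $f_j(\partial V)$ surrounds $w_j$ for large $j$, so $g_j(w_j)\in V$. Such regions $V$ exist in every neighborhood of $\hat g(q)$.
\end{proof}

\subsection{Four lemmas}

\begin{lemma}\label{lem:gather}
Let $O\subset\C$ be a domain, and let $A_1,\dots,A_l$ be Jordan regions whose interiors are pairwise disjoint and contained in $O$. Let $E_i\subset\inter A_i$ be compact, and let $O_i\subset O$ be open and non-empty. Then there is a diffeomorphism $\theta$ of $\hatc$, equal to the identity outside a compact subset of $O$, with $\theta(E_i)\subset O_i$ for all $i$.
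\end{lemma}

\begin{proof}
Choose points $x_i\in\inter A_i$. The compactly supported diffeomorphisms of $O$ act transitively on $l$-tuples of distinct points, so one of them maps a neighborhood of each $x_i$ into $O_i$. Precompose it with diffeomorphisms compactly supported in $\inter A_i$ that shrink $E_i$ into these neighborhoods. The latter are obtained by conjugating radial maps of the unit disk with Riemann maps.
\end{proof}

A \textit{packing} is a family $P$ of closed round disks with disjoint interiors. Let $R_B$ be the reflection in $\partial B$, and let $\Gamma$ be the group generated by $R_B$, $B\in P$. The following construction is due to Sibner \cite{Sib68}.

\begin{lemma}\label{lem:sibner}
Let $P$ be a packing and $\mu$ a Beltrami coefficient on $X=\hatc\setminus\bigcup P$. There is a quasiconformal homeomorphism $w$ of $\hatc$ whose Beltrami coefficient equals $\mu$ on $X$ and vanishes off the $\Gamma$-orbit of $\{\mu\ne0\}$, such that for each $B\in P$ the curve $w(\partial B)$ is a circle and $wR_Bw^{-1}$ is the reflection in it.
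\end{lemma}

\begin{proof}
A non-empty reduced word in the reflections maps $X$ into the interior of the disk given by its first letter. So the sets $T(X)$, $T\in\Gamma$, are disjoint. Transport the ellipse field of $\mu$ to these sets by $\Gamma$, use circles elsewhere, and solve the Beltrami equation. Then $wR_Bw^{-1}$ is an anticonformal involution of $\hatc$ with fixed point set $w(\partial B)$, hence a reflection in a circle.
\end{proof}

The next lemma separates regions that touch.

\begin{lemma}[Opening lemma]\label{lem:open}
Let $Q$ be a finite packing that avoids $a_1,a_2,a_3$. Let $F$ be a normalized quasiconformal homeomorphism of $\hatc$ such that $F^{-1}$ is conformal off $\bigcup Q$, and suppose that the interiors of the \emph{cells} $F^{-1}(q)$, $q\in Q$, cover $Z$. Then there are homeomorphisms $\Phi_s$ of $\hatc$, converging uniformly to $F^{-1}$ as $s\uparrow1$, with the following properties.
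\begin{enumerate}[label=\normalfont(\arabic*)]
\item The region $\Phi_s(sq)$ is the image of the cell $F^{-1}(q)$ under a homeomorphism of $\hatc$ that tends uniformly to the identity as $s\uparrow1$.
\item For $s$ close to $1$, the set $U_s=\hatc\setminus\bigcup_{q\in Q}\Phi_s(sq)$ is a stage of $\Omega$ with Koebe map $\Phi_s^{-1}|_{U_s}$. It is regular if the interior of each cell meets $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi_s$ be the normalized quasiconformal map whose Beltrami coefficient agrees with that of $F^{-1}$ on the disks $sq$ and is zero elsewhere. These coefficients are uniformly bounded away from $1$ in modulus, and they converge almost everywhere to the coefficient of $F^{-1}$. Hence $\Phi_s\to F^{-1}$ uniformly. In (1) take $\Phi_s\circ\lambda_s\circ F$, where $\lambda_s$ is the homothety of ratio $s$ about $z_q$.

By (1), a compact subset of the interior of a cell $F^{-1}(q)$ lies in $\inter\Phi_s(sq)$ for $s$ close to $1$. Thus $\overline{U_s}\subset\Omega$, and the claim about regularity follows too. Finally, the disks $sq$ are disjoint and $\Phi_s$ is conformal on their complement.
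\end{proof}

Let $\cH$ be a regular hexagonal packing. The centers of its disks are the vertices of a tiling of $\C$ by equilateral \textit{lattice triangles}. The part of a lattice triangle that is not covered by the disks is its \textit{interstice}.

\begin{lemma}\label{lem:fill}
Let $W$ be a finite union of closed lattice triangles, and let $P\subset\cH$ consist of the disks centered at their vertices. Let $\theta$ be a quasiconformal homeomorphism of $\hatc$ such that $\theta^{-1}$ is conformal off $W$. Then there is a quasiconformal homeomorphism $h$ of $\hatc$ that is the identity off $W$ and preserves every disk of $P$, such that $(h\circ\theta)^{-1}$ is conformal off $\bigcup P$.
\end{lemma}

\begin{proof}
Fix a triangle of $W$, with disks $B_1,B_2,B_3$ and interstice $T$. Its inscribed disk $\Delta$ contains $T$, and $\partial\Delta$ is orthogonal to the three circles $\partial B_i$ and passes through their points of tangency. Apply Lemma \ref{lem:sibner} to $\{B_1,B_2,B_3\}$, with $\mu$ equal to the Beltrami coefficient of $\theta^{-1}$ on $T$ and zero elsewhere. Postcompose with a M\"obius transformation so that the resulting map $h_T$ fixes the three points of tangency. Since $\Delta$ is invariant under $\Gamma$, the map $h_T$ is conformal outside $\Delta$.

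Three mutually tangent circles are determined by their points of tangency. Hence $h_T(\partial B_i)=\partial B_i$, and $h_T$ commutes with $\Gamma$. So it fixes the orbit of the points of tangency, which is dense in $\partial\Delta$. Therefore $h_T$ is the identity outside $\Delta$, and it preserves each disk of $P$. Let $h$ be the composition of the maps $h_T$. It preserves $\hatc\setminus\bigcup P$ and has the same Beltrami coefficient as $\theta^{-1}$ on that set.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limits}}

We first construct the exhaustions, with $f$ the identity. Let $E\subset\Omega$ be a compact set containing $a_1,a_2,a_3$. It suffices to find a stage containing $E$, regular in case (2), whose Koebe map is arbitrarily close to the identity on $E$.

Take a regular stage containing $E$, with complementary components $V_1,\dots,V_m$. In case (1) call every $V_k$ \textit{crowded}. In case (2) call $V_k$ crowded if it contains infinitely many components of $Z$. The finitely many components of $Z$ in the other regions $V_k$ are isolated, so they are round disks or points. Enclose them in the interiors of pairwise disjoint closed disks that lie in these regions, and call this family $P_0$.

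Let $\cH$ be a hexagonal packing. For crowded $V_k$, let $W_k$ be the union of the lattice triangles that meet $V_k$, and let $P_k$ be the disks centered at their vertices. We take $\cH$ so fine that the sets $W_k\cup\bigcup P_k$ are disjoint from each other, from $E$, and from $\bigcup P_0$. The set $\inter W_k$ is connected, contains $V_k$, and meets the interior of each disk of $P_k$.

By Lemma \ref{lem:gather} there is a diffeomorphism $\theta$, equal to the identity off $\bigcup W_k$, that maps each $Z\cap V_k$ into $\bigcup_{B\in P_k}\inter B$. In case (2) we can also arrange that $\theta(Z)$ meets the interior of every $B\in P_k$. Indeed, a late stage of a regular exhaustion has at least $\#P_k$ complementary components $A_i\subset V_k$. They cover $Z\cap V_k$ and each meets $Z$. We send the sets $Z\cap A_i$ into the disks of $P_k$ so that every disk is used.

Let $h$ be given by Lemma \ref{lem:fill} for $W=\bigcup W_k$, and apply Lemma \ref{lem:open} to $F=h\circ\theta$ and $Q=P_0\cup\bigcup P_k$. The cells are the sets $\theta^{-1}(B)$, $B\in Q$, and they avoid $E$. Since $F$ is the identity on $E$, the stage $U_s$ has the required properties for $s$ close to $1$.

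Conversely, let $f\colon\Omega\to D$ be the limit of a regular exhaustion, and let $\hat f(p)$ be isolated. Choose a Jordan region $V$ with $\partial V\subset\Omega$ and $V\cap Z=p$. By regularity, for large $j$ the only element of $\cC(\Omega_j)$ in $V$ is $p^j$. Along a subsequence, the disks $\hat f_j(p^j)$ converge to a disk or point $q\subset V^*\setminus D=\hat f(p)$.

Each compact subset of the domain $O=\inter V^*\setminus q$ lies in $D_j$ for large $j$, and $g_j$ maps it into $V\cap\Omega$. A subsequence of $(g_j)$ therefore converges on $O$ to a holomorphic function $\tilde g$ that agrees with $g$ on $O\cap D$. By Hurwitz's theorem $\tilde g(O)\subset\Omega$. By the identity theorem $f\circ\tilde g$ is the identity on $O$. Thus $O\subset D$ and $\hat f(p)=q$. \qed

\section{Quasiconformal extension of limit maps}\label{sec:extension}

In this section $\Omega$ is a circle domain and $f\colon\Omega\to D$ is the limit of a $K$-quasiround exhaustion. We use the following result.

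\begin{theorem}[{\cite[Theorem 3.1]{NR}}]\label{thm:NR}
For every $p\in\cC(\Omega)$, the disks $\hat f_j(p^j)$ converge to $\hat f(p)$ in the Hausdorff sense. In particular, $D$ is a circle domain.
\end{theorem}

\begin{proposition}\label{prop:qc}
The map $g=f^{-1}$ extends to a $16K^2$-quasiconformal homeomorphism $H$ of $\hatc$. If $\bar\partial H=0$ almost everywhere on $\partial D$, then $H$ is the identity.
\end{proposition}

\subsection{Outline of the proof of Proposition \ref{prop:qc}}

We extend $g$ by a constant on each complementary component of $D$. The extension has bounded variation and satisfies a distortion inequality, but it jumps across the boundary circles. Reflection in a circle removes the jump there and creates new jumps on smaller circles. After all reflections no jumps remain, and we obtain a quasiregular map of degree one.

We recall some facts about maps $u\colon\C\to\C$ of class $BV_{\loc}$; see \cite[Chapter 3]{AFP00}. We compute the total variation $|Du|$ with the operator norm. It is lower semicontinuous on open sets under $L^1_{\loc}$ convergence, and it gives no mass to points. On a circle with unit normal $\nu$, the map $u$ has one-sided traces $u^\pm$, and the restriction of $Du$ is $(u^+-u^-)\otimes\nu\,ds$.

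The density $\nabla u$ of the absolutely continuous part of $Du$ is almost everywhere the approximate differential of $u$. We denote its determinant by $J_u$. Almost all of $\C$ is covered by countably many compact sets on which $u$ is Lipschitz \cite[3.1.8]{Fed69}. By the area formula, $\int_E|J_u|\,dA\le|E^*|$ if $E,E^*$ are measurable and $u$ maps $E$ injectively into $E^*$.

\begin{lemma}\label{lem:distortion}
Let $u\in BV_{\loc}$, and let $S$ be a Borel set such that $u|_S$ is continuous. Suppose that
\begin{equation}\label{eq:compact}
|Du|(E)\le4K|E|^{1/2}|u(E)|^{1/2}\quad\text{for all compact }E\subset S.
\end{equation}
Then $Du$ is absolutely continuous on $S$, and $\|\nabla u\|^2\le16K^2|J_u|$ a.e.\ on $S$.
\end{lemma}

\begin{proof}
The first claim follows from the inner regularity of $|Du|$. If $u$ is Lipschitz on a compact set $E\subset S$, then $|u(E')|\le\int_{E'}|J_u|\,dA$ for compact $E'\subset E$. Apply \eqref{eq:compact} to $E'=E\cap\overline\D(x,r)$ and use Lebesgue's differentiation theorem.
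\end{proof}

\subsection{Proof of Proposition \ref{prop:qc}}\label{sec:qcproof}

\textit{Step 1: Extension by constants.}
Let $G=g$ on $D$, and on $q\in\cC(D)$ let $G$ be the center of the disk or point $\hat g(q)$. The correspondence of Jordan regions under $g$ shows that
\begin{equation}\label{eq:approach}
\dist(G(y),\hat g(q))\to0\quad\text{as }\dist(y,q)\to0.
\end{equation}
Let $S$ be obtained from $\C$ by removing the countably many $q\in\cC(D)$ for which $q$ or $\hat g(q)$ is non-degenerate. Then $G|_S$ is continuous and injective.

Similarly, let $G_j=g_j$ on $D_j$. On $q\in\cC(D_j)$ let $G_j$ be constant, equal to the center of a largest non-degenerate component of $Z$ in $g_j(q)$ if there is one, and to any point of $g_j(q)$ otherwise. Since $f_j\to f$ near $\infty$, the complements of the $D_j$ lie in a fixed bounded set, and the $G_j$ are uniformly bounded on bounded sets.

Suppose that $w_j\to x\in S$. If $w_j\in q^j\in\cC(D_j)$ for infinitely many $j$, then these disks shrink to $x$, because their Hausdorff limits are connected subsets of $\hatc\setminus D$ that contain $x$. Hence Lemma \ref{lem:location} gives
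\begin{equation}\label{eq:shrink}
g_j(w_j)\to G(x),\quad\text{and }g_j(q^j)\to\{G(x)\}\text{ along those }j.
\end{equation}
In particular $G_j\to G$ on $S$. By Theorem \ref{thm:NR} the same holds in the interior of each $q\in\cC(D)$. Thus $G_j\to G$ in $L^1_{\loc}$.

The jump of $G_j$ across $\partial q$, $q\in\cC(D_j)$, has total variation at most
$$\pi\diam q\,\diam g_j(q)\le4K|q|^{1/2}|g_j(q)|^{1/2},$$
by quasiroundness. So for each open set $N$,
\begin{equation}\label{eq:variation}
|DG_j|(N)\le\int_{N\cap D_j}|g_j'|\,dA+4K\sum_{\substack{q\in\cC(D_j)\\ q\cap N\ne\emptyset}}|q|^{1/2}|g_j(q)|^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality this is bounded in $j$ when $N$ is bounded. Hence $G\in BV_{\loc}$.

Let $E\subset S$ be compact, and let $O\supset E$ and $O^*\supset G(E)$ be open. By \eqref{eq:shrink} and compactness, there is a neighborhood $N$ of $E$ such that for large $j$ the set $N\cap D_j$ and all disks in the sum \eqref{eq:variation} lie in $O$ and are mapped by $g_j$ into $O^*$. The Cauchy--Schwarz inequality and lower semicontinuity give $|DG|(E)\le4K|O|^{1/2}|O^*|^{1/2}$. Thus $G$ satisfies \eqref{eq:compact}, and Lemma \ref{lem:distortion} applies on $S$.

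Now let $q\in\cC(D)$ be non-degenerate. We have $G(y)\notin\hat g(q)$ for $y\notin q$, so \eqref{eq:approach} shows that the outer trace $G^+$ satisfies
\begin{equation}\label{eq:trace}
G^+\in\partial\hat g(q)\quad\text{a.e.\ on }\partial q.
\end{equation}
In particular, $G$ has no jump on $\partial q$ if $\hat g(q)$ is a point. Let $(q_i,p_i)$, $i\in I$, be the pairs with $p_i=\hat g(q_i)$ in which both members are non-degenerate. We have shown that the singular part of $DG$ consists of the jumps on the circles $\partial q_i$, that $\nabla G=0$ a.e.\ off $S$, and that
\begin{equation}\label{eq:distortion}
\|\nabla G\|^2\le16K^2|J_G|\quad\text{a.e.\ in }\C.
\end{equation}

\textit{Step 2: Reflection.}
Let $R_i$ be the reflection in $\partial q_i$. For a word $\omega=i_1\dots i_n$ of length $|\omega|=n\geq1$ in which consecutive letters differ, put
$$T_\omega=R_{i_1}\cdots R_{i_n},\qquad q_\omega=R_{i_1}\cdots R_{i_{n-1}}(q_{i_n}),\qquad X_\omega=\inter q_\omega\setminus\bigcup_{i\ne i_n}q_{\omega i}.$$
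Define $T^*_\omega$, $p_\omega$, $X^*_\omega$ in the same way from the disks $p_i$, and let $m_\omega=|q_\omega|^{1/2}|p_\omega|^{1/2}$. The disks $q_\omega$ with $|\omega|=n$ are disjoint and $q_{\omega i}\subset\inter q_\omega$. The same is true of the $p_\omega$. So $\sum_{|\omega|=n}m_\omega<\infty$.

The diameters of $q_\omega$ and $p_\omega$ tend to zero uniformly as $|\omega|\to\infty$; compare \cite{BKM09}. Otherwise, disks $q_{\omega_k}$ with strictly increasing $|\omega_k|$, say, converge to a non-degenerate disk. The products of the reflections in $\partial q_{\omega_k}$ and $\partial q_{\omega_{k+1}}$ then tend to the identity. This is impossible, since they are given by non-empty reduced words and therefore map $\infty$ into the bounded set $\bigcup q_i$.

The map $G_\omega=T^*_\omega\circ G\circ T_\omega^{-1}$ sends $\inter q_\omega$ into $\inter p_\omega$ and $X_\omega$ into $X_\omega^*$. On $q_{\omega i}$ it is a constant belonging to $p_{\omega i}$. It has bounded variation in $\inter q_\omega$ and satisfies \eqref{eq:distortion} there. The singular part of its derivative consists of jumps on the circles $\partial q_{\omega i}$, of mass at most $\pi\diam q_{\omega i}\diam p_{\omega i}=4m_{\omega i}$. Since $G_\omega$ is injective on $T_\omega(S)$, and its differential vanishes a.e.\ elsewhere,
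\begin{equation}\label{eq:piece}
|DG_\omega|(\inter q_\omega)\le4K|X_\omega|^{1/2}|X_\omega^*|^{1/2}+4\sum_im_{\omega i}\le4Km_\omega.
\end{equation}

Let $H_0=G$. Define $H_n$ by replacing $H_{n-1}$ with $G_\omega$ on $\inter q_\omega$ for every $\omega$ with $|\omega|=n$. If $c_\omega\in p_\omega$ is the constant value of $H_{n-1}$ on $q_\omega$, then
$$H_n-H_{n-1}=\sum_{|\omega|=n}(G_\omega-c_\omega)\chi_{\inter q_\omega}.$$
The term with index $\omega$ has total variation at most $(4K+4)m_\omega$, so the series converges in $BV$. By \eqref{eq:trace}, the reflection in $\partial p_{i_n}$ fixes the values of $G^+$ on $\partial q_{i_n}$. Hence the inner trace of $G_\omega$ on $\partial q_\omega$ equals the outer trace of $H_{n-1}$, and the jumps on $\partial q_\omega$ cancel. By induction, the singular part of $DH_n$ consists of jumps on the circles $\partial q_\tau$ with $|\tau|=n+1$.

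For $n\ge|\omega|$ we sum over the words $\tau$ that begin with $\omega$ and obtain
\begin{equation}\label{eq:disk}
|DH_n|(\inter q_\omega)\le4K\sum_{|\tau|\le n}|X_\tau|^{1/2}|X_\tau^*|^{1/2}+4\sum_{|\tau|=n+1}m_\tau\le4Km_\omega.
\end{equation}
The maps $H_n$ converge uniformly to a map $H$ with $H(q_\omega)\subset p_\omega$. By lower semicontinuity, $|DH|(\inter q_\omega)\le4Km_\omega$. Thus
$$H-H_{n-1}=\sum_{|\omega|=n}(H-c_\omega)\chi_{\inter q_\omega}$$
also converges in $BV$. Therefore $H\in BV_{\loc}$, and for every $n$ the singular part of $DH$ is carried by $\bigcup_{|\omega|=n}q_\omega$. So it is carried by the set
$$L=\bigcap_{n\geq1}\bigcup_{|\omega|=n}q_\omega.$$

The map $H|_L$ is continuous and injective. Let $E\subset L$ be compact. The interiors of the disks $q_\omega$ with $|\omega|=n$ that meet $E$ cover $E$. These disks lie in $N_{\varepsilon_n}(E)$, and the corresponding $p_\omega$ lie in $N_{\varepsilon_n}(H(E))$, where $\varepsilon_n\to0$. Summing the bounds $4Km_\omega$ and letting $n\to\infty$ gives \eqref{eq:compact} for $H$ on $L$. By Lemma \ref{lem:distortion}, $DH$ has no singular part, and
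$$H\in W^{1,1}_{\loc},\qquad\|\nabla H\|^2\le16K^2|J_H|\quad\text{a.e.}$$

\textit{Step 3: Quasiconformality.}
The map $H$ is injective on $S\cup L\cup\bigcup_\omega T_\omega(S)$, and $\nabla H=0$ a.e.\ off this set. For large $R$, it maps $\D(0,R)$ into the region $V_R$ bounded by $g(\partial\D(0,R))$. Hence $\int_{\D(0,R)}|J_H|\,dA\le|V_R|$, and so $H\in W^{1,2}_{\loc}$. By Stokes' theorem $\int_{\D(0,R)}J_H\,dA=|V_R|$. It follows that $J_H\ge0$ a.e.

Thus, after a change on a null set, $H$ is a continuous $16K^2$-quasiregular map that agrees with $g$ on $D$. By Stoilow factorization, it is the composition of a $16K^2$-quasiconformal homeomorphism of $\C$ and an entire function. Since $H$ is injective near $\infty$, this function is affine. This proves the first claim. In particular, $q\in\cC(D)$ is degenerate if and only if $\hat g(q)$ is, and $S\subset\overline D$.

Almost every point of $q_\omega$ is mapped into $p_\omega$, and almost every other point is mapped outside $p_\omega$. So $H(q_\omega)=p_\omega$ by continuity. Let $x\in L$ be a point where $H$ is differentiable with positive Jacobian. Rescaling the disks $q_\omega\ni x$ and their images shows that the differential at $x$ maps a round disk onto a round disk. Hence $\bar\partial H=0$ a.e.\ on $L$. If also $\bar\partial H=0$ a.e.\ on $\partial D$, then this holds a.e.\ on $S$, on every $T_\omega(S)$, and thus a.e.\ in $\C$. Then $H$ is a normalized M\"obius transformation, that is, the identity. \qed

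\section{Exhaustions converging to the identity}\label{sec:construction}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

For a small $\delta>0$ we form a packing from the large components of $Z$ and from disks of radius $7\delta$, which belong to a hexagonal packing wherever possible. A diffeomorphism close to the identity pushes $Z$ into the disks, and their preimages are quasiround cells that cover $Z$. We uniformize the complement of the cells and then separate them.

Near a density point of $\partial\Omega$ there are no large components, so the uniformized disks touch in the hexagonal pattern over many generations. Such a packing is almost regular by the following result.

\begin{lemma}[Hexagonal packing lemma \cite{RS87}]\label{lem:RS}
There is a sequence $\eta_n\to0$ with the following property. If a finite packing in $\C$ is, around a disk $q$, combinatorially equivalent to $n$ generations of the regular hexagonal packing, then the ratio of the radii of any two among $q$ and its six neighbors differs from $1$ by less than $\eta_n$.
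\end{lemma}

From this we deduce the conformality condition in Proposition \ref{prop:qc}. A length--area argument then gives uniform convergence.

\subsection{Construction of the exhaustion}\label{sec:cells}

Let $p_1,p_2,\dots$ be the non-degenerate components of $Z$, ordered by non-increasing radii $r_1,r_2,\dots$. Fix a small $\delta>0$ and a hexagonal packing $\cH$ by disks of radius $7\delta$. We form a finite packing $P$ from three kinds of disks.
\begin{enumerate}[label=(\alph*)]
\item For each $k$ with $r_k\ge2\delta$, a disk $B_k$ concentric with $p_k$, with radius in $(r_k,r_k+\delta)$. We choose these disks pairwise disjoint.
\item The disks of $\cH$ that meet $Z$ and are disjoint from all $B_k$.
\item Further disks of radius $7\delta$ with centers in $N_{4\delta}(Z)$, added one at a time for as long as the interiors can be kept disjoint.
\end{enumerate}
Put $d_B(z)=|z-z_B|-r_B$. By (c), every $z\in N_{4\delta}(Z)$ satisfies $d_B(z)<7\delta$ for some $B\in P$.

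\begin{lemma}\label{lem:cells}
There is a diffeomorphism $\theta$ of $\hatc$, equal to the identity near $\infty$, such that $|\theta(z)-z|<12\delta$ on $\C$ and the cells $c_B=\theta^{-1}(B)$, $B\in P$, have the following properties.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item Their interiors cover $Z$.
\item If $B=B_k$, then $p_k\subset\inter c_B$ and $c_B\subset\D(z_B,r_k+12\delta)\subset\D(z_B,7r_k)$.
\item For all other $B$ we have $\overline\D(z_B,3\delta)\subset\inter c_B$ and $c_B\subset\D(z_B,18\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the truncated Voronoi cells
$$V_B=\{z\in\C:d_B(z)<7\delta\text{ and }d_B(z)<d_{B'}(z)\text{ for all }B'\in P\setminus\{B\}\}.$$
They are open and pairwise disjoint. The set $V_B$ contains $\inter B$ and misses the other disks of $P$. It is star-shaped about $z_B$, since moving a distance $t$ towards $z_B$ decreases $d_B$ by $t$ and $d_{B'}$ by at most $t$. The sets $\{d_B=d_{B'}\}$ are lines or branches of hyperbolas, so the closure of $\bigcup V_B$ contains $N_{4\delta}(Z)$.

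Every component of $Z$ lies in some $\inter B_k$ or has diameter less than $4\delta$. The same is true of the complementary components of a sufficiently late stage of a regular exhaustion, because their Hausdorff limits are continua in $Z$. Let $A_1,\dots,A_l$ be those components that lie in no $\inter B_k$. They have diameter less than $4\delta$, lie in $N_{4\delta}(Z)$, and miss the disks $p_k$ with $r_k\ge2\delta$. Apply Lemma \ref{lem:gather} in each $\inter A_i$. This gives a diffeomorphism $\theta_1$, equal to the identity off $\bigcup A_i$, such that
$$|\theta_1(z)-z|<4\delta\quad\text{and}\quad\theta_1(Z)\subset\bigcup_{B\in P}V_B.$$

The set $\theta_1(Z)\cap V_B\setminus\inter B$ is compact, and so is the union of the radial segments that join its points to $\partial B$. Choose a smooth function $\chi_B\ge0$ that is positive on these segments and compactly supported in $V_B\setminus\overline\D(z_B,r_B-\delta)$. Let $\theta_2$ be the flow of the vector field $-\sum_B\chi_B(z)(z-z_B)$ at a large time. Then
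$$\theta_2(\theta_1(Z))\subset\bigcup_{B\in P}\inter B,\qquad|\theta_2(z)-z|<8\delta,\qquad B\subset\theta_2^{-1}(B)\subset\D(z_B,r_B+7\delta).$$
The map $\theta=\theta_2\circ\theta_1$ has the stated properties.
\end{proof}

Let $P'=\{B\in P:\inter c_B\cap Z\ne\emptyset\}$. The cells $c_B$, $B\in P'$, lie in $N_{36\delta}(Z)$, so they avoid $a_1,a_2,a_3$ for small $\delta$. Apply Lemma \ref{lem:sibner} to $P'$ and the Beltrami coefficient of $\theta^{-1}$. Postcompose the resulting map $w$ with a M\"obius transformation so that $F=w\circ\theta$ is normalized. Then the sets
$$q_B=F(c_B)=w(B),\quad B\in P',$$
form a packing $Q$, and $F^{-1}$ is conformal off $\bigcup Q$.

We apply Lemma \ref{lem:open} with $s>1-\delta$. We take $s$ so close to $1$ that $U_s$ is a regular stage, that $\sigma(\Phi_s,F^{-1})<\delta$, that the homeomorphisms in Lemma \ref{lem:open}(1) are within spherical distance $\delta$ of the identity, and that the inclusions in Lemma \ref{lem:cells}(2),(3) hold with $\Phi_s(sq_B)$ in place of $c_B$.

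Along a suitable sequence $\delta=\delta_j\to0$, these stages form a regular $7$-quasiround exhaustion $(\Omega_j)$ that has a limit $f\colon\Omega\to D$. We use $g_j=\Phi_s$ as the extension of $f_j^{-1}$. By construction, for each $k$ and all large $j$ there are homeomorphisms $\psi_j$ of $\hatc$ with
\begin{equation}\label{eq:frechet}
\psi_j(p_k)=p_k^j\quad\text{and}\quad\psi_j\to\mathrm{id}\text{ uniformly}.
\end{equation}

\subsection{Identification of the limit}

Let $G_j,G,S,H$ be as in Section \ref{sec:qcproof}. We show that $\bar\partial H=0$ a.e.\ on $\partial D$. The objects $\delta,s,P',F,c_B,q_B$ depend on $j$, which we suppress. Below, $C$ denotes constants that may depend on the exhaustion but not on $j$, $n$, or $m$.

Fix a large $n$. Call $B\in\cH$ \textit{deep} if all disks of $\cH$ within combinatorial distance $n$ of $B$ belong to $P'$. Let $Y_j$ be the union of the interiors of the cells of the deep disks. We claim that
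\begin{equation}\label{eq:density}
|\partial\Omega\setminus Y_j|\to0\quad\text{as }j\to\infty.
\end{equation}
Let $x$ be a density point of $\partial\Omega$, and let $N$ be large compared with $n$. For small $\delta$, every open disk of radius $\delta$ in $\D(x,N\delta)$ meets $\partial\Omega$. Since $\inter p_k$ misses $\partial\Omega$, no $B_k$ meets $\D(x,(N-3)\delta)$. Thus every $B\in\cH$ contained in the latter disk belongs to $P$, and by Lemma \ref{lem:cells}(3) it belongs to $P'$. These disks leave no room near $x$ for other disks of $P$. So the cell containing $x$ in its interior belongs to a deep disk. Now \eqref{eq:density} follows by dominated convergence.

Consider the lattice triangles having the center of a deep disk as a vertex. Their interstices are too small to contain a disk of $P$. If $B,B',B''$ are the disks at the vertices of such a triangle, then $q_B,q_{B'},q_{B''}$ are mutually tangent. Their centers span a triangle, which consists of three sectors and the image of the interstice under $w$. These new triangles have disjoint interiors. Let $W_j$ be their union. It contains $q_B$ in its interior whenever $B$ is deep.

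Define $u_j\colon\C\to\C$ as follows.
\begin{itemize}
\item On each triangle of $W_j$, the map $u_j$ is affine and sends the center of $q_B$ to $z_B$ for each of the three disks $B$.
\item On $q_B\setminus W_j$, where $B\in P'$, we put $u_j=z_B$.
\item Elsewhere $u_j=F^{-1}$.
\end{itemize}
The map $F^{-1}=\theta^{-1}\circ w^{-1}$ sends each triangle of $W_j$ into the $C\delta$-neighborhood of the corresponding lattice triangle. Also $G_j=z_{B_k}$ on $sq_{B_k}$, and the cells of all other disks have diameter at most $36\delta$. Hence $u_j-G_j\to0$ uniformly on bounded sets outside $\bigcup_B(q_B\setminus sq_B)$. The area of this set tends to zero and both maps are uniformly bounded on it. So $u_j\to G$ in $L^1_{\loc}$.

The map $u_j$ is of class $BV_{\loc}$, and we estimate the measure $\bar\partial u_j$. Its absolutely continuous part vanishes off $W_j$. On each triangle of $W_j$ the map $u_j$ preserves orientation and has an equilateral image. By Lemma \ref{lem:RS} the triangle itself is almost equilateral. Thus $|\bar\partial u_j|\le\varepsilon_nJ_{u_j}^{1/2}$ there, where $\varepsilon_n\to0$ depends only on $n$. Consequently,
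\begin{equation}\label{eq:ac}
\int_{W_j}|\bar\partial u_j|\,dA\le\varepsilon_n|W_j|^{1/2}|u_j(W_j)|^{1/2}\le C\varepsilon_n.
\end{equation}
Jumps occur only in the disks $q_B$ with $B$ not deep, along $\partial q_B$ and along at most six radii. Their size is at most $\diam c_B$ on the circle, and at most $14\delta\le3\diam c_B$ on the radii. By quasiroundness, the jumps in $q_B$ have total variation at most
\begin{equation}\label{eq:jumps}
C\diam q_B\diam c_B\le C|q_B|^{1/2}|c_B|^{1/2}.
\end{equation}

Fix $m$, and let $O=\C\setminus\bigcup_{k\le m}\hat f(p_k)$. Let $\varphi\in C_c^1(O)$ with $|\varphi|\le1$. By Theorem \ref{thm:NR}, the disks $q_{B_k}$, $k\le m$, miss $\supp\varphi$ for large $j$. The interiors of the cells of the other non-deep disks are disjoint and lie in $N_{36\delta}(Z)\setminus(Y_j\cup\bigcup_{k\le m}p_k)$. Their total area is therefore at most
$$|N_{36\delta}(Z)\setminus Z|+|\partial\Omega\setminus Y_j|+\sum_{k>m}|p_k|.$$
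The first two terms tend to zero as $j\to\infty$. By \eqref{eq:ac}, \eqref{eq:jumps}, and the Cauchy--Schwarz inequality,
$$\Big|\int G\,\bar\partial\varphi\,dA\Big|=\lim_{j\to\infty}\Big|\int u_j\,\bar\partial\varphi\,dA\Big|\le C\varepsilon_n+C\Big(\sum_{k>m}|p_k|\Big)^{1/2}.$$
So the right side bounds $|\bar\partial G|(O)$. Since $S\subset O$, letting $n,m\to\infty$ gives $|\bar\partial G|(S)=0$. The maps $G$ and $H$ agree a.e.\ on $S$, and hence so do their approximate differentials. The set $S$ contains almost all of $\partial D$. By Proposition \ref{prop:qc}, $f$ is the identity.

\subsection{Uniform convergence}

Suppose that the convergence in Theorem \ref{thm:main} fails. After passing to a subsequence, there are $w_j\in D_j$ with $w_j\to x$ and $g_j(w_j)\to y\ne x$. By Lemma \ref{lem:location}, $x$ and $y$ lie in the same non-degenerate component $p$ of $Z$. The disks $q^j=\hat f_j(p^j)$ converge to $p$ by Theorem \ref{thm:NR}, so $x\in\partial p$.

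Let $\varepsilon>0$. Choose a Jordan region $V\supset p$ with $\partial V\subset\Omega$ and $|V\setminus p|<\varepsilon^2$. Choose $r<\varepsilon$, less than half the radius of $p$, with $\overline\D(x,2r)\subset\inter V$. For large $j$ and $t\in[r,2r]$, the arc $\alpha_t=\partial\D(x,t)\setminus\inter q^j$ separates $w_j$ from $\infty$ in $\hatc\setminus q^j$. Moreover,
$$\diam g_j(\alpha_t)\le\ell(t):=\int_{\alpha_t\cap D_j}|g_j'|\,ds+\sum_{\substack{q\in\cC(D_j)\setminus\{q^j\}\\ q\cap\alpha_t\ne\emptyset}}\diam g_j(q).$$

For large $j$, the map $g_j$ sends $\overline\D(x,2r)\cap D_j$ and all disks in these sums into $V\setminus p$. A disk $q$ occurs for a set of $t$ of length at most $l_q=\min\{\diam q,r\}$. If it occurs at all, it contains a disk of diameter $l_q$ inside $\overline\D(x,3r)$. So $\sum l_q^2\le36r^2$. By quasiroundness and the Cauchy--Schwarz inequality, $\int_r^{2r}\ell(t)\,dt\le Cr\varepsilon$ with an absolute constant $C$. Choose $t=t_j$ with $\ell(t)\le C\varepsilon$.

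Each circle $\partial\D(x,t)$, $t\in[r,2r]$, meets both $p$ and its complement, so it meets $\Omega$. By compactness, a single compact subset of $\Omega$ meets all these circles. On this set $g_j$ tends to the identity. Hence $g_j(\alpha_{t_j})\subset\D(x,(C+3)\varepsilon)$ for large $j$, and this arc separates $g_j(w_j)$ from $\infty$ in $\hatc\setminus p^j$.

Take $\varepsilon$ so small that $y\notin\overline\D(x,(C+4)\varepsilon)$, and let $\psi_j$ be as in \eqref{eq:frechet}. For large $j$, the point $\psi_j^{-1}(g_j(w_j))$ can be joined to $\infty$ by a path that avoids the two round disks $p$ and $\overline\D(x,(C+4)\varepsilon)$. The image of this path under $\psi_j$ avoids $p^j$ and $g_j(\alpha_{t_j})$. This contradiction completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
We may assume that $f$ is the identity. One direction is Theorem \ref{thm:main}. Conversely, suppose that $\sup_{\Omega_j}\sigma(f_j(z),z)\to0$, and let $p\in\cC(\Omega)$. Along a subsequence, the disks $q^j=\hat f_j(p^j)$ converge to a disk or point $q$. The map $f_j$ extends to a homeomorphism $\partial p^j\to\partial q^j$ whose displacement tends to zero. So for $z\in\C\setminus\partial q$ and large $j$, the two curves have the same winding number about $z$. Hence $z\in p$ if and only if $z\in q$. Since $p$ is compact and non-empty, $p=q$.
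\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qr}]
Necessity and the bound $16K^2$ follow from Theorem \ref{thm:NR} and Proposition \ref{prop:qc}. Conversely, suppose that $f(\Omega)$ is a circle domain and that $F$ is a quasiconformal extension of $f$. Let $(U_j)$ be the exhaustion of $f(\Omega)$ given by Theorem \ref{thm:main}. Then $(F^{-1}(U_j))$ is a regular exhaustion of $\Omega$ with limit $f$. It is quasiround because $F^{-1}$ is quasisymmetric on $\C$. The sharpness of the order $K^2$ is Proposition \ref{prop:sharp} below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:area}]
Assume (1). For every subsequential limit, the map $H$ of Proposition \ref{prop:qc} is quasiconformal, so $\partial D=H^{-1}(\partial\Omega)$ has area zero and $H$ is the identity. This gives (2), and (2) implies (3).

If $|\partial\Omega|>0$, apply Lemma \ref{lem:sibner} to the non-degenerate components of $Z$ and $\mu=\frac12\chi_{\partial\Omega}$, and normalize the resulting map $w$. It maps $\Omega$ conformally onto a circle domain. It is not the identity on $\Omega$, since otherwise it would be the identity on $\partial\Omega$ and $\mu$ would vanish a.e. By Theorem \ref{thm:qr}, both $w|_\Omega$ and the identity are limits of regular quasiround exhaustions. Taking suitable stages alternately from the two gives a regular quasiround exhaustion with no limit.
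\end{proof}

\section{Sharpness of the dilatation bound}\label{sec:sharp}

Let $E\subset[0,1]$ be a Cantor set of positive length, and put $Z=E\times E$ and $\Omega=\hatc\setminus Z$. Given $M\ge1$, let $\kappa=(M-1)/(M+1)$, and let $f$ be the normalized quasiconformal map with Beltrami coefficient $\kappa\chi_Z$. Its maximal dilatation is $M$. Since $\Omega$ is dense, $f$ is the only continuous extension of $f|_\Omega$. In this section $C$ denotes absolute constants.

\begin{proposition}\label{prop:sharp}
The map $f|_\Omega$ is the limit of a $C\sqrt M$-quasiround exhaustion.
\end{proposition}

\begin{proof}
For small $\varepsilon>0$ choose a smooth function $0\le\chi\le1$, equal to $1$ on $Z$ and compactly supported in $N_\varepsilon(Z)$. The normalized map $\phi$ with Beltrami coefficient $\kappa\chi$ is a diffeomorphism of $\C$, and $\phi\to f$ uniformly on $\hatc$ as $\varepsilon\to0$. So it suffices to find a $C\sqrt M$-quasiround stage that contains $\hatc\setminus N_{3\varepsilon}(Z)$ and whose Koebe map is arbitrarily close to $\phi$ on that set.

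All rectangles below are bounded by horizontal and vertical lines that miss $Z$. Such lines are dense. Choose finitely many non-overlapping closed rectangles $R\subset N_{2\varepsilon}(Z)$ whose union $R_0$ contains $\supp\chi$ in its interior. We take them so small that $J_\phi^{-1/2}$ is within a factor $2$ of a constant $\lambda_R$ on a neighborhood of each $R$.

For very small $\rho>0$, divide each $R$ into rectangular \textit{blocks} with sides between $10\rho\lambda_R\sqrt M$ and $20\rho\lambda_R\sqrt M$. Let $\cH$ be a hexagonal packing by disks of radius $\rho$. Let $W$ be the union of the lattice triangles that meet $\phi(R_0)$, and let $P$ consist of the disks centered at their vertices. Put $e_B=\phi^{-1}(B)$. If $e_B$ meets $R$, then
$$\diam e_B\le C\rho\lambda_R\sqrt M\quad\text{and}\quad|e_B|\ge\rho^2\lambda_R^2/C.$$
So the interior of a block meets at most $CM$ of the sets $e_B$. It meets at least one, because its image under $\phi$ has larger area than an interstice.

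Divide each block in $R$ into rectangles with sides at least $\rho\lambda_R/C$, at least as many as there are sets $e_B$ meeting its interior. Assign the small rectangles to these sets so that each set receives at least one. In each small rectangle consider the compact set formed by its part of $Z$ and a central disk of radius $\rho\lambda_R/(3C)$. By Lemma \ref{lem:gather} there is a diffeomorphism $\tau$, supported in the interiors of the blocks, that maps each of these compact sets into the interior of the assigned $e_B$.

Let $\theta=\phi\circ\tau$. The interiors of the cells $\theta^{-1}(B)=\tau^{-1}(e_B)$, $B\in P$, cover $Z$. Suppose that $e_B$ meets the interior of a block in $R$. The cell lies in the union of $e_B$ and the blocks meeting it, and the constants $\lambda_{R'}$ of these blocks are within a factor $4$ of $\lambda_R$. So the cell has diameter at most $C\rho\lambda_R\sqrt M$, and it contains a disk of radius $\rho\lambda_R/C$. If $e_B$ meets the interior of no block, the cell is $e_B$. Its distance from $\supp\chi$ is then bounded below independently of $\rho$, so it is $2$-quasiround for small $\rho$. Thus all cells are $C\sqrt M$-quasiround.

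The map $\theta^{-1}$ is conformal off $W$. Let $h$ be given by Lemma \ref{lem:fill}. For small $\rho$, the cells lie in $N_{3\varepsilon}(Z)$ and $F=h\circ\theta$ agrees with $\phi$ outside this set. Lemma \ref{lem:open}, applied to $F$ and $P$, gives the required stage.
\end{proof}

\begin{thebibliography}{BKM09}

\bibitem[AFP00]{AFP00} L. Ambrosio, N. Fusco, and D. Pallara, \textit{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[AIM09]{AIM09} K. Astala, T. Iwaniec, and G. Martin, \textit{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[AS60]{AS60} L. V. Ahlfors and L. Sario, \textit{Riemann surfaces}, Princeton University Press, 1960.

\bibitem[BKM09]{BKM09} M. Bonk, B. Kleiner, and S. Merenkov, \textit{Rigidity of Schottky sets}, Amer. J. Math. \textbf{131} (2009), 409--443.

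\bibitem[Fed69]{Fed69} H. Federer, \textit{Geometric measure theory}, Springer, 1969.

\bibitem[He91]{He91} Z.-X. He, \textit{An estimate for hexagonal circle packings}, J. Differential Geom. \textbf{33} (1991), 395--412.

\bibitem[HS93]{HS93} Z.-X. He and O. Schramm, \textit{Fixed points, Koebe uniformization and circle packings}, Ann. of Math. (2) \textbf{137} (1993), 369--406.

\bibitem[HS94]{HS94} Z.-X. He and O. Schramm, \textit{Rigidity of circle domains whose boundary has $\sigma$-finite linear measure}, Invent. Math. \textbf{115} (1994), 297--310.

\bibitem[KN26]{KN26} C. Karafyllia and D. Ntalampekos, \textit{Koebe uniformization, John domains, and transboundary modulus}, arXiv:2609.31216.

\bibitem[Koe08]{Koe08} P. Koebe, \textit{\"Uber die Uniformisierung beliebiger analytischer Kurven (Dritte Mitteilung)}, Nachr. Ges. Wiss. G\"ottingen (1908), 337--358.

\bibitem[Koe20]{Koe20} P. Koebe, \textit{Abhandlungen zur Theorie der konformen Abbildung VI}, Math. Z. \textbf{7} (1920), 235--301.

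\bibitem[Koe36]{Koe36} P. Koebe, \textit{Kontaktprobleme der konformen Abbildung}, Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl. \textbf{88} (1936), 141--164.

\bibitem[NR]{NR} D. Ntalampekos and K. Rajala, \textit{Exhaustions of circle domains}, arXiv:2312.06840.

\bibitem[NY20]{NY20} D. Ntalampekos and M. Younsi, \textit{Rigidity theorems for circle domains}, Invent. Math. \textbf{220} (2020), 129--183.

\bibitem[Ope26]{Ope26} OpenAI, \textit{Koebe's circle-domain conjecture}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Raj]{Raj} K. Rajala, \textit{Uniformization of planar domains by exhaustion}, arXiv:2111.00845.

\bibitem[RS87]{RS87} B. Rodin and D. Sullivan, \textit{The convergence of circle packings to the Riemann mapping}, J. Differential Geom. \textbf{26} (1987), 349--360.

\bibitem[Sch95]{Sch95} O. Schramm, \textit{Transboundary extremal length}, J. Anal. Math. \textbf{66} (1995), 307--329.

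\bibitem[Sib68]{Sib68} R. J. Sibner, \textit{Remarks on the Koebe Kreisnormierungsproblem}, Comment. Math. Helv. \textbf{43} (1968), 289--295.

\end{thebibliography}

\end{document}
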